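\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\newcommand{\DM}{\mathbb D^{(\mu )}}
\newcommand{\K}{\mathcal K}
\newcommand{\Rn}{\mathbb R^n}
\newcommand{\EE}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\DeclareMathOperator{\R}{Re}
\numberwithin{equation}{section}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}

\title{Classical Solutions of the Ultraslow Diffusion Equation:
a Real-Variable Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Kochubei's theorem on the classical solvability of
the Cauchy problem for the equation
$$
\left( \DM u\right) (t,x)=\Delta u(t,x),\quad t>0,\ x\in \Rn ,
$$
where $\DM$ is a distributed order derivative, with locally H\"older
continuous initial data of sub-exponential growth. The solution is an average
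of a solution of the heat equation over a random time, and the theorem
follows from two moment bounds for that time. No contour integrals, Bessel
functions or estimates of the fundamental solution are needed, and the weight
$\mu$ has only to be non-negative and integrable.
\end{abstract}

\section{INTRODUCTION}

Diffusion whose mean square displacement grows like a power of $\log t$ is
modeled \cite{CGSG,MS1} by the Cauchy problem
\begin{equation}\label{cp}
\left( \DM u\right) (t,x)=\Delta u(t,x),\quad t>0,\ x\in \Rn ;\qquad
u(0,x)=\varphi (x).
\end{equation}
Here $\DM$ is a mixture, with a weight $\mu (\alpha )$, of the
Caputo-Dzhrbashyan derivatives in $t$ of orders $\alpha \in (0,1)$.

The classical theory of \eqref{cp} is due to Kochubei \cite{K1}. Its main
result, Theorem 5.1 of \cite{K1}, states that the convolution of $\varphi$
with a fundamental solution $Z$ solves \eqref{cp} pointwise, and gives bounds
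for $u$ and $\DM u$. The function $\varphi$ is locally H\"older continuous and
of sub-exponential growth. The weight satisfies $\mu \in C^2[0,1]$ and
$\mu (\alpha )=\alpha^\nu \mu_1(\alpha )$ with $\nu \ge 0$, $\inf \mu_1>0$.
The proof represents $Z$ by a contour integral of a McDonald function,
estimates three spatial derivatives of $Z$ and also $\DM Z$, and then
differentiates a singular potential. The initial condition requires a further
contour argument.

Later work admits more general derivatives, but changes the data or the
notion of a solution. In \cite{K2}, $\varphi$ is bounded and globally
H\"older continuous, and the equation is verified after the Laplace transform
in $t$; for classical solutions the reader is referred back to the method of
\cite{K1}. Chen \cite{Ch} uses inverse subordinators to obtain strong
solutions for a uniformly bounded semigroup, with $\varphi$ in the domain of
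its generator. Chen, Kim, Kumagai and Wang \cite{CKKW1} admit any
$\varphi \in L_2$ and get weak solutions. They also prove sharp kernel
estimates, under a scaling condition which fails for the above weights. See
\cite{Pr,Baz} for equations in Banach spaces and \cite{Sin} for the
$L_2$-theory.

Our purpose is to prove the whole of Kochubei's theorem without studying $Z$.
We write $u(t,x)=\EE \,w(L_t,x)$, where $w$ solves the heat equation and
$L_t$ is an inverse subordinator. The second derivatives of $w(s,x)$ have an
integrable singularity at $s=0$ and grow at most exponentially in $s$. Both
the corresponding moments of $L_t$ are finite, and $L_t$ is monotone and
continuous in $t$. Hence all the required regularity of $u$ comes from
dominated convergence. The proof occupies Sect.~2, Sect.~3 and Sect.~4.1. It
is the same in all dimensions. Apart from elementary facts about the heat
kernel, it quotes only the existence of a Poisson process and the uniqueness
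theorem for the Laplace transform.

The ingredients have predecessors. Subordination to the heat equation appears
in \cite{Pr,CGSG} and in \cite{K1}, where it serves to prove that $Z\ge 0$.
Its probabilistic form and the Laplace transform of the law of $L_t$ are in
\cite{MS1,MS2}. The closest earlier argument is Chen's \cite{Ch}, from which
we take the use of the continuity of $L_t$; our Proposition \ref{tr} is a
scalar version of his theorem in which the derivative may be unbounded at
both ends. For exponential moments, negative moments and tails of $L_t$, see
\cite{JK}, \cite{AMP} and \cite{CKKW1} respectively. The contribution of this
paper is the observation that two such moment bounds, both following from one
identity, replace all the kernel analysis in the existence theorem.

Sect.~4.2 and Sect.~5 are supplements, not used in the proof of the main
theorem. They treat the inhomogeneous equation and the estimates of $Z$ by
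the same method. We do not discuss uniqueness or long time asymptotics.

\section{Distributed Order Derivative and Time Change}

{\bf 2.1. Definitions.} Throughout the paper, $\mu \in L_1(0,1)$,
$\mu \ge 0$ and $\int_0^1\mu \,d\alpha >0$. As in \cite{K1}, we put
$$
\left( \DM v\right) (t)=\frac{d}{dt}(k*v)(t)-k(t)v(0),\qquad
k(t)=\int\limits_0^1\frac{t^{-\alpha }}{\Gamma (1-\alpha )}\mu (\alpha )\,d\alpha ,
$$
where $(k*v)(t)=\int_0^tk(t-\tau )v(\tau )\,d\tau$. The kernel $k$ is smooth
on $(0,\infty )$, decreases from $\infty$ to $0$, and is integrable near the
origin. A tilde denotes the Laplace transform, and
$$
\K (p)=\widetilde k(p),\qquad
\Phi (p)=p\K (p)=\int\limits_0^1p^\alpha \mu (\alpha )\,d\alpha .
$$
For $p>0$, the function $\Phi$ increases from $0$ to $\infty$, while $\K$
decreases. In particular,
\begin{equation}\label{phi}
\Phi (1/t)\le \K (1/T)\,t^{-1},\quad 0<t\le T.
\end{equation}
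The letter $C$ stands for constants which may change from line to line.

\medskip
{\bf 2.2. The random time.} Let $\Pi$ be the measure on $(0,\infty )$ with
$\Pi ((y,\infty ))=k(y)$. Its total mass is infinite, and
$\int (1-e^{-py})\,\Pi (dy)=p\K (p)=\Phi (p)$ by Fubini's theorem. There
exists a Poisson random set $\{ (s_j,y_j)\} \subset (0,\infty )^2$ with the
intensity $ds\,\Pi (dy)$, and for every Borel function $g\ge 0$,
\begin{equation}\label{camp}
\EE \exp \Bigl( -\sum_jg(s_j,y_j)\Bigr)
=\exp \Bigl( -\iint \bigl( 1-e^{-g(s,y)}\bigr) \,ds\,\Pi (dy)\Bigr)
\end{equation}
(\cite{Kin}, Sect.~2.5 and 3.2). Set
$$
S_s=\sum_{s_j\le s}y_j,\qquad L_t=\inf \{ s\ge 0:\ S_s>t\} ,\qquad s,t\ge 0.
$$
By \eqref{camp},
\begin{equation}\label{sub}
\EE \,e^{-pS_s}=e^{-s\Phi (p)},\quad p>0.
\end{equation}
Letting $p\to 0$, and separately $s\to \infty$, we see that almost surely $S$
is finite and tends to infinity. It is right-continuous, with $S_0=0$. It is
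strictly increasing, because $\Pi$ is infinite, so that each interval with
rational endpoints contains some $s_j$. Consequently,
\begin{equation}\label{inv}
L_t>s\quad \Longleftrightarrow \quad S_s<t.
\end{equation}
The function $L$ is non-decreasing, and it takes every value in
$[0,\infty )$, since $L_{S_s}=s$. Thus $L$ is {\it continuous}. Moreover,
$L_0=0$, and $0<L_t<\infty$ for $t>0$.

For a function $h$ of the variable $s$, we write
$$
(Mh)(t)=\EE \,h(L_t).
$$

\begin{lem}\label{mom}
For every Borel function $h\ge 0$,
\begin{equation}\label{key}
\widetilde{Mh}(p)=\K (p)\,\widetilde h(\Phi (p)),\quad p>0.
\end{equation}
If $h$ is non-increasing, then
\begin{equation}\label{mon}
(Mh)(t)\le 2\Phi (1/t)\,\widetilde h(\Phi (1/t)),\quad t>0.
\end{equation}
If $0\le \theta <1$, $c\ge 0$, and $q>0$ is so large that $\Phi (q)\ge 2c$,
then
\begin{equation}\label{two}
\EE \,L_t^{-\theta }\le 2\Gamma (1-\theta )\Phi (1/t)^\theta ,\qquad
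\EE \,e^{cL_t}\le 2e^{qt}.
\end{equation}
\end{lem}

{\it Proof}. Each side of \eqref{key} is the integral of $h$ against a finite
measure on $(0,\infty )$. So it suffices to take for $h$ the indicator of
$(s,\infty )$. By \eqref{inv} and \eqref{sub}, both sides then equal
$p^{-1}e^{-s\Phi (p)}$.

If $h$ is monotone, then $Mh$ is monotone in the same direction. For a
non-increasing $h$, keeping only the interval $(0,t)$ in the Laplace integral
gives
$$
(1-e^{-pt})(Mh)(t)\le p\,\widetilde{Mh}(p)=\Phi (p)\,\widetilde h(\Phi (p)).
$$
With $p=1/t$ this implies \eqref{mon}, and $h(s)=s^{-\theta }$ yields the
first bound in \eqref{two}. For $h(s)=e^{cs}$ we keep the interval
$(t,\infty )$ instead:
$$
e^{-qt}(Mh)(t)\le q\,\widetilde{Mh}(q)=\frac{\Phi (q)}{\Phi (q)-c}\le 2.
\qquad \blacksquare
$$

\medskip
{\bf 2.3. From $d/ds$ to $\DM$.} Call a function $h\in C(0,\infty )$
{\it admissible} if, for some $\theta \in [0,1)$ and $c\ge 0$,
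$$
|h(s)|\le C\left( s^{-\theta }+e^{cs}\right) .
$$
For such a function,
\begin{equation}\label{dom}
|h(L_t)|\le C\left( L_{t_1}^{-\theta }+e^{cL_{t_2}}\right) ,
\quad 0<t_1\le t\le t_2,
\end{equation}
and the right-hand side has a finite expectation by \eqref{two}. Since $L$ is
continuous, $Mh\in C(0,\infty )$. If $h$ is also continuous at $0$, we may
take $\theta =0$ and include $t=0$, so that $Mh\in C[0,\infty )$ and
$(Mh)(0)=h(0)$. Applying \eqref{key} to the positive and negative parts of
$h$, we see that it holds for admissible $h$, with absolutely convergent
integrals, when $p$ is large.

\begin{prop}\label{tr}
Let $h\in C[0,\infty )\cap C^1(0,\infty )$, and let $h$ and $h'$ be
admissible. Then $k*Mh\in C^1(0,\infty )$ and
$$
\DM (Mh)=M(h').
$$
\end{prop}

{\it Proof}. We claim that
\begin{equation}\label{int}
(k*Mh)(t)-h(0)\int\limits_0^tk(\tau )\,d\tau
=\int\limits_0^tM(h')(\tau )\,d\tau .
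\end{equation}
Both sides are continuous. For large $p$, by \eqref{key}, the Laplace
transform of the left-hand side is
$$
\frac{\K (p)}p\left[ \Phi (p)\widetilde h(\Phi (p))-h(0)\right]
=\frac{\K (p)}p\,\widetilde{h'}(\Phi (p)),
$$
which is the transform of the right-hand side. This proves \eqref{int}. As
$k$ and $M(h')$ are continuous for $t>0$, we may differentiate it.
$\qquad \blacksquare$

\section{The Fundamental Solution}

Let $W(s,x)=(4\pi s)^{-n/2}e^{-|x|^2/(4s)}$ be the heat kernel, and let $D^m$
denote any derivative of order $m$ in $x$. The function $D^mW$ is the product
of $s^{-m/2}W$ and a polynomial in $x/\sqrt s$. Since
$b|x|\le |x|^2/(16s)+4b^2s$, we have, for every $b\ge 0$,
\begin{equation}\label{heat}
|D^mW(s,x)|\,e^{b|x|}\le Cs^{-(n+m)/2}e^{-|x|^2/(16s)}e^{4b^2s}.
\end{equation}

Define
\begin{equation}\label{Z}
Z(t,x)=\EE \,W(L_t,x),\quad t>0,\ x\ne 0.
\end{equation}
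Clearly $Z>0$ and $\int_{\Rn}Z(t,x)\,dx=1$. For a fixed $x\ne 0$, the
function $W(\cdot ,x)$ is bounded and continuous. Hence so is $Z(\cdot ,x)$,
and by \eqref{key},
\begin{equation}\label{R}
\widetilde Z(p,x)=\K (p)R(p,x),\qquad
R(p,x)=\int\limits_0^\infty e^{-s\Phi (p)}W(s,x)\,ds.
\end{equation}
Here $R$ is the familiar kernel of $(\Phi (p)-\Delta )^{-1}$, and \eqref{R}
is the formula (4.5) by which the fundamental solution is defined in
\cite{K1} (there $R$ is expressed through the McDonald function). Thus our
$Z$ is the same function. The identity \eqref{Z} is the subordination formula
of \cite[Theorem 4.2]{K1}, written with the law of $L_t$; we never need a
density of this law.

\section{The Cauchy Problem}

{\bf 4.1. The main theorem.} Let $\varphi$ be locally H\"older continuous on
$\Rn$, and suppose that for some $b\ge 0$,
\begin{equation}\label{gr}
|\varphi (x)|\le Ce^{b|x|}.
\end{equation}
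In \cite{K1} this inequality is assumed for all $b>0$, so that the next
statement contains Theorem 5.1 of \cite{K1}.

\begin{teo}\label{main}
Let $u(0,x)=\varphi (x)$ and
$$
u(t,x)=\int\limits_{\Rn}Z(t,x-\xi )\varphi (\xi )\,d\xi ,\quad t>0.
$$

$\mathrm{(i)}$ The function $u$ is a classical solution of \eqref{cp}.
Namely, $u$ is continuous on $[0,\infty )\times \Rn$; its first and second
derivatives in $x$ exist and are continuous on $(0,\infty )\times \Rn$;
$k*u(\cdot ,x)\in C^1(0,\infty )$ for each $x$; and $\DM u=\Delta u$ for all
$t>0$, $x\in \Rn$.

$\mathrm{(ii)}$ For each $T>0$, we have $|u(t,x)|\le Ce^{b|x|}$ on
$(0,T]\times \Rn$. In particular, $u$ is bounded there if $\varphi$ is
bounded.

$\mathrm{(iii)}$ If $\varphi$ is H\"older continuous with an exponent
$\lambda \in (0,1]$ on a neighbourhood of a closed ball $B$, then
$$
\left| \left( \DM u\right) (t,x)\right| \le Ct^{-1+\lambda /2},
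\quad 0<t\le T,\ x\in B.
$$
\end{teo}

{\it Proof}. Put $c=4b^2$, and consider the solution
$$
w(s,x)=\int\limits_{\Rn}W(s,y)\varphi (x-y)\,dy,\qquad w(0,x)=\varphi (x),
$$
of the heat equation $\partial_sw=\Delta w$. By \eqref{heat} and \eqref{gr},
\begin{equation}\label{w0}
|w(s,x)|\le \int\limits_{\Rn}W(s,y)|\varphi (x-y)|\,dy\le Ce^{b|x|}e^{cs}.
\end{equation}
In view of \eqref{two}, Fubini's theorem applies and gives
$$
u(t,x)=\EE \,w(L_t,x).
$$
Now (ii) follows from \eqref{w0} and \eqref{two}.

Fix $B$ and $\lambda$ as in (iii); every point is the center of such a ball.
The H\"older condition for small $|y|$, and \eqref{gr} for the remaining $y$,
show that
$$
|\varphi (x-y)-\varphi (x)|\le C|y|^\lambda e^{b|y|},\quad x\in B,\ y\in \Rn .
$$
Since $\int W\,dy=1$ and $\int D^mW\,dy=0$ for $m\ge 1$, we may subtract
$\varphi (x)$ from $\varphi (x-y)$ in the integrals for $w-\varphi$ and
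$D^mw$. Then \eqref{heat} gives, for $x\in B$,
$$
|w(s,x)-\varphi (x)|\le Cs^{\lambda /2}e^{cs},\qquad
|D^mw(s,x)|\le Cs^{(\lambda -m)/2}e^{cs},\quad m=1,2.
$$
Thus $w$ is continuous on $[0,\infty )\times B$ and, with
$\theta =1-\lambda /2$,
\begin{equation}\label{w2}
|D^mw(s,x)|\le C\left( s^{-\theta }+e^{cs}\right) ,\quad x\in B,\ m=0,1,2.
\end{equation}

By \eqref{w2}, the majorant \eqref{dom} serves for all these derivatives and
all $x\in B$ at once. We may therefore differentiate under the expectation:
$$
D^mu(t,x)=\EE \,D^mw(L_t,x),\quad m=0,1,2,
$$
and these functions are continuous in $(t,x)$ for $t>0$. For $m=0$, the
majorant $Ce^{cL_T}$ supplied by \eqref{w0} gives continuity up to $t=0$.

Finally, $h=w(\cdot ,x)$ and $h'=\Delta w(\cdot ,x)$ are admissible by
\eqref{w2}. Proposition \ref{tr} shows that
$k*u(\cdot ,x)\in C^1(0,\infty )$ and
$$
\left( \DM u\right) (t,x)=\EE \,\Delta w(L_t,x)=\Delta u(t,x).
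$$
This proves (i). By \eqref{w2}, \eqref{two} and \eqref{phi}, the middle term
is at most $C\left( \Phi (1/t)^\theta +e^{qT}\right) \le Ct^{-\theta }$ in
absolute value for $t\le T$, which is (iii). $\qquad \blacksquare$

\medskip
{\it Remark}. We used only that $k$ is continuous, non-increasing and
integrable near the origin, with $k(0+)=\infty$ and $k(\infty )=0$.
Theorem \ref{main} therefore holds for every such kernel. In particular, the
class of kernels studied in \cite{K2} admits classical solutions without the
additional assumptions on $\K$ anticipated there.

\bigskip
{\bf 4.2. The inhomogeneous equation.} We first identify the kernel of the
volume potential. The formulas \eqref{sub} and \eqref{R} extend analytically
to $\R p>0$. Choose $\delta >0$ with $\int_\delta^1\mu \,d\alpha >0$. On the
line $\R p=1$,
$$
\R \Phi (p)\ge \int\limits_0^1|p|^\alpha \cos \frac{\pi \alpha }2\,
\mu (\alpha )\,d\alpha \ge c_0|p|^\delta ,\quad c_0>0.
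$$
By \eqref{heat}, $|D^mW(s,x)|\le Cs^N$ for $|x|\ge r>0$ and any $N\ge 0$.
Hence
\begin{equation}\label{dec}
|D^mR(p,x)|\le C|p|^{-\delta (N+1)},\quad \R p=1,\ |x|\ge r.
\end{equation}
By \eqref{sub}, $R(\cdot ,x)$ is the Laplace transform of the positive measure
$$
\int\limits_0^\infty W(s,x)\,\PP (S_s\in dt)\,ds.
$$
Fourier inversion on the line $\R p=1$ and \eqref{dec} show that this measure
has a density $Q(t,x)\ge 0$, smooth for $x\ne 0$. Since
$\widetilde Q=\widetilde Z/\K$, it is the kernel denoted by $E$ in \cite{K1}.

The following statement contains Theorem 5.3 of \cite{K1}. The representation
\eqref{duh} used in its proof is of the type studied in \cite{CKKW2}.

\begin{teo}
Let $f(t,x)$ be bounded, continuous in $t$, and locally H\"older continuous
in $x$ uniformly in $t$. Then
$$
v(t,x)=\int\limits_0^td\tau \int\limits_{\Rn}Q(t-\tau ,x-y)f(\tau ,y)\,dy
$$
is a classical solution of the problem $\DM v-\Delta v=f$, $v(0,x)=0$. The
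functions $D^mv$, $m\le 2$, are continuous on $[0,\infty )\times \Rn$.
\end{teo}

{\it Proof}. Let $w(s,\tau ,x)=\int W(s,x-y)f(\tau ,y)\,dy$. By the definition
of $Q$ and \eqref{inv},
\begin{equation}\label{duh}
v(t,x)=\EE \int\limits_0^{L_t}w(s,t-S_s,x)\,ds.
\end{equation}
The bound \eqref{w2} holds with $c=0$, uniformly in $\tau$. For $t\le T$,
$x\in B$, $m\le 2$, the function $\mathbf 1_{\{ s<L_t\} }D^mw(s,t-S_s,x)$ is
therefore dominated by $C(s^{-\theta }+1)\mathbf 1_{\{ s<L_T\} }$. The
integral of this majorant in $s$ does not exceed $Ce^{L_T}$, whose
expectation is at most $Ce^{qT}$. The dominated function is continuous in
$(t,x)$ at every point where $L_t\ne s$. Hence \eqref{duh} may be
differentiated twice in $x$ under the integral, and the functions $D^mv$ are
continuous for $t\ge 0$, vanish at $t=0$, and are $O(e^{qt})$.

Let $\widetilde w$ be the Laplace transform of $w$ in $\tau$. By \eqref{inv}
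and \eqref{sub}, for $p>q$,
$$
\widetilde v=\int\limits_0^\infty e^{-s\Phi (p)}\widetilde w(s,p,x)\,ds,\qquad
\widetilde{\Delta v}=\int\limits_0^\infty e^{-s\Phi (p)}
\partial_s\widetilde w(s,p,x)\,ds=\Phi (p)\widetilde v-\widetilde f.
$$
Dividing the last identity by $p$ and inverting, we get
$k*v=\int_0^t(\Delta v+f)\,d\tau$. It remains to differentiate in $t$.
$\qquad \blacksquare$

\section{Estimates of the Fundamental Solution}

{\bf 5.1. The law of $L_t$ near zero.} Although the estimates of $Z$ were not
needed above, they can be read off from \eqref{Z}. Most of them follow from
Lemma \ref{mom}. The rest need one more fact, a version uniform in $t$ of the
small time expansion of a L\'evy process (compare \cite{RW}).

\begin{lem}\label{sec}
For $0<t\le T$ and $s>0$,
$$
\left| \PP (L_t\le s)-sk(t)\right| \le C\min \left( s/t,\ s^2/t^2\right) .
$$
\end{lem}

{\it Proof}. Put $\kappa =\int_0^Tk(y)\,dy$. Then $k(t)\le \kappa /t$, which
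settles the case $s\ge t$. It remains to prove the bound $Cs^2/t^2$.

Among the points with $s_j\le s$, let $Y$ be the sum of those $y_j$ which do
not exceed $t$, and let $A$ be the event that some $y_j$ exceeds $t$. By
\eqref{inv},
$$
A\subset \{ L_t\le s\} =\{ S_s\ge t\} \subset A\cup \{ Y\ge t\} .
$$
The probability $\PP (A)=1-e^{-sk(t)}$ differs from $sk(t)$ by at most
$\kappa^2s^2/t^2$. To estimate $\PP (Y\ge t)$, we use a case of Mecke's
formula:
$$
\EE \,[Yg(Y)]=s\int\limits_0^t\EE \,g(Y+y)\,y\,\Pi (dy),\quad g\ge 0.
$$
For $g(y)=e^{-py}$ it is obtained by differentiating in $p$ the expression
\eqref{camp} for $\EE \,e^{-pY}$; the general case follows from the uniqueness
of the Laplace transform. The definition of $k$ shows that
$y\,\Pi (dy)=-yk'(y)\,dy\le k(y)\,dy$. Taking $g=1$, we get
$\EE \,Y\le \kappa s$. Taking for $g$ the indicator of $[t,\infty )$ and
splitting the integral at $t/2$, we get
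$$
t\,\PP (Y\ge t)\le s\int\limits_0^t\PP (Y\ge t-y)k(y)\,dy
\le s\kappa \,\PP (Y\ge t/2)+sk(t/2)\,\EE \,Y\le \frac{4\kappa^2s^2}t.
\qquad \blacksquare
$$

\medskip
{\bf 5.2. The estimates.}

\begin{teo}\label{est}
For $t>0$, $x\ne 0$, the function $Z$ is infinitely differentiable, and
$\DM Z=\Delta Z$. If $0<t\le T$, then for every $a>0$ and $m\ge 0$,
\begin{equation}\label{e1}
|D^mZ(t,x)|\le C|x|^{-n-m}e^{-a|x|}.
\end{equation}
If, in addition, $|x|\le 1/2$, then
\begin{equation}\label{e2}
|D^mZ(t,x)|\le
\begin{cases}
Ct^{-(m+1)/2}, & \text{if $n=1$, $m\le 3$;}\\
Ct^{-1}\log |x|^{-1}, & \text{if $n=2$, $m=0$;}\\
Ct^{-1}|x|^{2-n-m}, & \text{if $n+m\ge 3$,}
\end{cases}
\end{equation}
\begin{equation}\label{e3}
\left| \left( \DM Z\right) (t,x)\right| \le
\begin{cases}
Ct^{-2}\log |x|^{-1}, & \text{if $n=2$;}\\
Ct^{-2}|x|^{2-n}, & \text{if $n\ge 3$.}
\end{cases}
\end{equation}
\end{teo}

{\it Proof}. Since $\K$ is bounded on the line $\R p=1$, the smoothness
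follows from \eqref{R} and \eqref{dec} by Fourier inversion. By \eqref{heat},
for every $a\ge 0$,
\begin{equation}\label{W1}
|D^mW(s,x)|\le C(s+|x|^2)^{-(n+m)/2}e^{-a|x|}e^{4a^2s}.
\end{equation}
If $n=1$ and $m$ is odd, the polynomial factor in $D^mW$ is odd, so that also
\begin{equation}\label{W2}
|D^mW(s,x)|\le C|x|(s+x^2)^{-(m+2)/2}.
\end{equation}
It follows that $D^mZ=\EE \,D^mW(L_t,x)$. Proposition \ref{tr}, with
$h=W(\cdot ,x)$ and $h(0)=0$, gives $\DM Z=\Delta Z$. The bound \eqref{e1}
follows from \eqref{W1} and \eqref{two}.

From now on we use \eqref{W1} with $a=0$. Its right-hand side decreases in
$s$, so that by \eqref{mon} and \eqref{phi},
$$
|D^mZ(t,x)|\le Ct^{-1}\int\limits_0^\infty e^{-s\Phi (1/T)}
(s+|x|^2)^{-(n+m)/2}\,ds.
$$
This proves the last two lines of \eqref{e2}. For $n=m=1$, the same argument
with \eqref{W2} gives $Ct^{-1}$, because
$\int_0^\infty |x|(s+x^2)^{-3/2}\,ds=2$. For $n=1$, $m=0$, we apply
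\eqref{two} with $\theta =1/2$, and then \eqref{phi}.

For the remaining cases let $h=D^mW(\cdot ,x)$. We have
$h'(L_t)=-\int_{L_t}^\infty h''(s)\,ds$ and
$\int_0^\infty sh''(s)\,ds=[sh'-h]_0^\infty =0$. Therefore
$$
D^m\Delta Z(t,x)=\EE \,h'(L_t)
=-\int\limits_0^\infty h''(s)\left[ \PP (L_t\le s)-sk(t)\right] ds.
$$
As $h''=D^m\Delta^2W$, Lemma \ref{sec} yields
$$
|D^m\Delta Z(t,x)|\le C\int\limits_0^\infty |D^m\Delta^2W(s,x)|
\min \left( s/t,\ s^2/t^2\right) ds.
$$
For $m=0$, by \eqref{W1}, the right-hand side is at most
$$
Ct^{-2}\int\limits_0^t(s+|x|^2)^{-n/2}\,ds
+Ct^{-2}\int\limits_t^\infty \frac ts\,(s+|x|^2)^{-n/2}\,ds.
$$
This gives \eqref{e3} for $n\ge 2$, and the bound $Ct^{-3/2}$ required in
\eqref{e2} for $n=1$. For $n=m=1$, by \eqref{W2}, the right-hand side is at
most $Ct^{-2}\int_0^\infty |x|(s+x^2)^{-3/2}\,ds\le Ct^{-2}$, which is the
bound for $D^3Z$. $\qquad \blacksquare$

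\medskip
Theorem \ref{est} contains the estimates (4.8)--(4.13) of \cite{K1}, and
(4.13$'$) for $n\ge 3$. The latter is printed there without a restriction on
$n$. We do not claim it in that form for $n=1,2$, where our bounds are
$Ct^{-3/2}$ and $Ct^{-2}\log |x|^{-1}$. In \cite{K1} it serves to derive
part (iii) of Theorem \ref{main}, which was proved above directly in every
dimension.

\end{document}
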